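\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\pp}{\mathcal P}
\newcommand{\uu}{\mathcal U}
\newcommand{\kk}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Exp}{\mathbf E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{Quadratic upper bound of the number of zeros of Abelian integrals
for typical Hamiltonians\footnote{AMS Classification numbers 34C08, 34C07,
14D05, 30C15}}
\author{Claude}
\date{Autonomous unpublished manuscript}

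\begin{document}
\maketitle
\tableofcontents

\section{Introduction, statement of results and plan of the paper}

\begin{definition}
An {\it oval} of a real analytic function $H(x,y)$ is a nonconstant closed
trajectory of its Hamiltonian vector field. Fix a convex compact set
$K\subset\rr^2$. For a real polynomial 1-form $\omega$, count the ovals
$\gamma\subset K$ with $\int_\gamma\omega=0$. Each oval is taken with the
multiplicity of the corresponding zero of the Abelian integral
$$I(t)=\int_{\gamma(t)}\omega,\qquad \gamma(t)\subset\{H=t\}.$$
We write $Z(H,m)\le\infty$ for the supremum of this count over all nonexact
forms whose coefficients have degree at most $m$.
\end{definition}

Modulo exact forms, the forms of degree at most $m$ make up a space of
dimension $m(m+1)/2$. So, as soon as $K$ contains an oval,
\begin{equation}\label{lower}
Z(H,m)\ge \frac{m(m+1)}2-1 .
\end{equation}
The infinitesimal Hilbert 16th problem asks for an upper bound of the number
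of isolated zeros when $H$ is a polynomial of degree $n+1$ and $m=n$. We show
that for most Hamiltonians (\ref{lower}) has the correct order of growth.
The results are:

\begin{itemize}
\item[-] the bound $Z(H,m)\le Cm^2$ for $m\le n$, valid for $H$ outside a set
of small measure, with $C$ independent of $m$ and $n$ (Theorem \ref{main});
\item[-] a lower bound $e^{-Cm^2}$ of the first $12m^2+1$ Taylor coefficients,
taken together, of the periods over a vanishing cycle, valid for all
normalized forms at once (Theorem \ref{taylor});
\item[-] the bound $3n^2+1$ of the multiplicity at a critical value for a
generic polynomial (Theorem \ref{mult}).
\end{itemize}

Varchenko \cite{v} and Khovanskii \cite{kh} proved that the number of isolated
zeros is bounded in terms of the degrees. Glutsyuk and Ilyashenko \cite{gi}
studied the {\it restricted} problem, where $H$ is kept away from degenerate
polynomials, and obtained a bound exponential in $n^4$. Their proof rests on
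Glutsyuk's upper bounds of Abelian integrals and his lower bound of the period
determinant \cite{g}. For arbitrary $H$, Binyamini, Novikov and Yakovenko
\cite{bny} gave a double exponential bound, and Dong, Liu and Sun \cite{dls}
have recently replaced it by $13n^{12}$. For the multiplicity of a single zero,
Marde\v si\'c \cite{mar} proved a bound of order $n^4$.

From below, Ilyashenko \cite{i} showed that for a generic Hamiltonian the
number (\ref{lower}) is realized by limit cycles. Petrov \cite{p} found that
for the cubic elliptic Hamiltonian the number of zeros is always less than the
dimension of the space of integrals. This Chebyshev property fails in general,
even up to a constant factor: Qin and Sun \cite{qs} report examples with
$cn^2\ln^2n$ zeros. For integrable non-Hamiltonian systems Lundberg \cite{lu}
obtains $cn^4$ zeros. Theorem \ref{main} says that in a fixed region a typical
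Hamiltonian does have the Chebyshev property up to a constant factor.

Probabilistic versions of the problem were studied by Brudnyi \cite{br} and by
Krishnapur, Lundberg and Nguyen \cite{kln}. There the center is linear and the
perturbation is random. Here the Hamiltonian is random, and the perturbation is
the worst possible one for that Hamiltonian.

\subsection{Plan of the paper}

The bound of the number of zeros and its corollaries are given in 1.2. The two
local results behind it are stated in 1.3 and 1.4. The multiplicity bound is
proved in Section 2. The lower bound of Taylor coefficients is proved in
Section 3, except for one lemma, which is needed only when $m>n/2$ and is
proved in Section 4. Zeros are counted in Section 5.

Throughout, $z=(x,y)$, and $\pp_m$ is the space of polynomials in $z$ of degree
at most $m$. The norm $\|\cdot\|$ of a polynomial, of a power series or of a
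tuple of them is the Euclidean norm of the vector of coefficients. A vector
field $X=(X^1,X^2)$ acts by $XH=X^1H_x+X^2H_y$. We often use Gelfond's
inequality \cite{mah}: if $f,g$ have degrees at most $d$ in each of two
variables, then
\begin{equation}\label{gelf}
C^{-d}\|f\|\,\|g\|\le\|fg\|\le C^{d}\|f\|\,\|g\|,
\end{equation}
with an absolute constant $C$.

\subsection{Upper bound of the number of zeros}

After a homothety we may assume that $K\subset(-1,1)^2$. Let $\mathcal O$ be the
space of functions that are holomorphic in the bidisc $|x|,|y|<1$ and real at
its real points, with the topology of locally uniform convergence.

\begin{definition}
A function $H\in\mathcal O$ is {\it ultra-Morse on $K$} if its critical points
in $K$ are nondegenerate and have pairwise distinct critical values.
\end{definition}

\begin{definition}
Let $\lambda\ge2$. A random real polynomial
$H=\sum_{|\alpha|\le n+1}a_\alpha z^\alpha$ is {\it $\lambda$-regular} if its
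coefficients are independent and each $a_\alpha$, $\alpha\ne0$, has a density
bounded by $\lambda^{|\alpha|}$.
\end{definition}

The basic example is the uniform distribution in a box with sides
$\lambda^{-|\alpha|}$, centered at an arbitrary polynomial.

\begin{theorem}\label{main}
Let $\kk\subset\mathcal O$ be a compact set of functions that are ultra-Morse
on $K$. There exist a neighborhood $\uu$ of $\kk$ in $\mathcal O$ and a
constant $C=C(K,\kk)$ with the following property. Let $n\ge2$, $1\le m\le n$,
$0<\eps\le1$, and let $H$ be a $\lambda$-regular random polynomial of degree
$n+1$. Then, outside an event of probability at most $\eps$,
\begin{equation}\label{mainb}
H\in\uu\quad\Longrightarrow\quad Z(H,m)\le Cm^2\ln\frac\lambda\eps .
\end{equation}
\end{theorem}

All the ovals in $K$ are counted, including those arbitrarily close to centers
and to separatrix loops. Nothing is assumed about nonreal critical points or
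about the highest homogeneous part of $H$.

\begin{corollary}\label{cube}
Let $K\subset(-1,1)^2$ and $\eps>0$. There exists $C=C(K,\eps)$ such that for
all $n\ge2$ and $1\le m\le n$ the inequality $Z(H,m)\le Cm^2$ holds for all the
polynomials of degree $n+1$ with coefficients in $[-1,1]$, except for a set of
relative Lebesgue measure at most $\eps$.
\end{corollary}

\begin{proof}
Let $H_\infty\in\mathcal O$ be the power series with independent coefficients
uniformly distributed in $[-1,1]$, and let $H_n$ be its Taylor polynomial of
degree $n+1$. Each $H_n$, $n\le\infty$, is almost surely ultra-Morse on $K$.
Indeed, vary the linear part alone. By Sard's lemma the critical points are
almost surely nondegenerate. The difference of the values at two critical
points $p,q$ has gradient $p-q\ne0$ with respect to the linear part.

So there is a compact set of ultra-Morse functions that contains $H_\infty$
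with probability at least $1-\eps/4$. Since $H_n\to H_\infty$, the
corresponding neighborhood $\uu$ contains $H_n$ with probability at least
$1-\eps/2$ for all large $n$. For each of the remaining $n$, choose a compact
set of ultra-Morse functions that contains $H_n$ with this probability. Now
apply Theorem \ref{main} with $\lambda=2$ and with $\eps/2$ in place of $\eps$.
\end{proof}

\begin{corollary}\label{box}
Let $H_0$ be a real polynomial whose real critical points are nondegenerate and
have distinct values, and let $K\subset\rr^2$ be any closed disc. There exist
$\rho_0,C>0$ with the following property. Let $0<\rho\le\rho_0$,
$n\ge\max(2,\deg H_0-1)$, $1\le m\le n$, $0<\eps\le1$. Then
$$Z\Big(H_0+\sum_{1\le|\alpha|\le n+1}\xi_\alpha\rho^{|\alpha|}z^\alpha,\ m\Big)
\le Cm^2\ln\frac1{\rho\eps}$$
for all $\xi$ in the cube $|\xi_\alpha|\le1$, except for a set of relative
measure at most $\eps$.
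\end{corollary}

\begin{proof}
Move $K$ into $(-1,1)^2$ by a homothety and take $\kk=\{H_0\}$. If $\rho_0$ is
small, then all these polynomials lie in $\uu$, and their distribution is
$\rho^{-1}$-regular.
\end{proof}

\begin{remark}
The bound of $Z(H,n)$ applies to limit cycles, by a classical argument
\cite{i}. Fix a compact annulus filled by ovals of $H$ inside $K$. A vector
field of degree $n$ close to the Hamiltonian one is given by an equation
$d\widetilde H+s\omega=0$, where $\omega$ is a unit vector in a fixed
complement to the exact forms. If $s=0$, there are no limit cycles. Otherwise,
as the field tends to the Hamiltonian one, the displacement function divided by
$s$ converges along subsequences to Abelian integrals of nonexact forms. By
Hurwitz's theorem, every field that is close enough has at most $Z(H,n)$ limit
cycles in the annulus.
\end{remark}

\begin{remark}
By (\ref{lower}), the exponent 2 in (\ref{mainb}) cannot be lowered. The
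Theorem does not determine the maximum over {\it all} Hamiltonians and all
their ovals in the plane. It allows an exceptional set and concerns a fixed
region. The dependence of $C$ on $K$ and $\kk$ is obtained by compactness and
is not made explicit.
\end{remark}

\subsection{Lower bound of Taylor coefficients}

Let $p$ be a nondegenerate critical point of a polynomial $H$. Let $t_p=H(p)$,
let $\Delta$ be the Hessian determinant at $p$, and let
$\delta_p(t)\subset\{H=t\}$ be the vanishing cycle. For a polynomial $w$, the
following integral is holomorphic at $t_p$ (see \cite{agv}):
\begin{equation}\label{defc}
J_w(t)=\int_{\delta_p(t)}\frac{w\,dx\wedge dy}{dH}
=\beta_p\sum_{k\ge0}c_k(w)(t-t_p)^k .
\end{equation}
Here $\beta_p=J_1(t_p)$, so that $|\beta_p|=2\pi|\Delta|^{-1/2}$ and
$c_0(w)=w(p)$. If $d\omega=w\,dx\wedge dy$, then $J_w$ is the derivative of
$\int_{\delta_p(t)}\omega$.

\begin{definition}
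For a polynomial $H$ and any point $p$, let
$G_p=\sum_{|\alpha|\ge2}g_\alpha z^\alpha$ be the polynomial $H(p+z)$ with its
constant and linear terms deleted. We call $G_p$ {\it $\Lambda$-bounded} if
$|g_\alpha|\le\Lambda^{|\alpha|}$ for all $\alpha$.
\end{definition}

\begin{theorem}\label{taylor}
There exists an absolute constant $C$ with the following property. Let $n\ge2$,
$1\le m\le n$, $\Lambda\ge2$, $p\in[-1,1]^2$, and let $H$ be a
$\Lambda$-regular random polynomial of degree $n+1$. With probability at least
$1-\Lambda^{-1}$, either $G_p$ is not $\Lambda$-bounded, or the coefficients
(\ref{defc}) for $G_p$ at the origin satisfy
\begin{equation}\label{tb}
\max_{k\le12m^2}|c_k(u)|\ge\Lambda^{-Cm^2}\|u\|
\quad\text{for every real } u\in\pp_{m-1}.
\end{equation}
\end{theorem}

Theorem \ref{main} follows from this by Jensen's inequality. Passing from a
lower bound of a determinant to a bound of the number of zeros is the scheme of
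\cite{g,gi}; see also \cite{iy}, and \cite{cy} for determinants of Taylor
coefficients. In our situation the determinant is an integer polynomial of
degree $O(m^4)$ in the coefficients of $G_p$. Used directly, it gives only
$\Lambda^{-Cm^4}$ in (\ref{tb}).

The gain comes from differentiating with respect to the Hamiltonian. Suppose
that one polynomial $u$ has a very small period. For a typical $H$ this
smallness survives differentiation along the deformations $H+sf$, and these
derivatives are expressed by the periods of the products $fu$. One small period
thus produces about $m^2$ independent small periods in a space of dimension
$O(m^2)$. Their product is bounded below by a determinant of size
$\Lambda^{-Cm^4}$, which gives (\ref{tb}).

\subsection{Upper bound of multiplicity}

We need to know that this determinant is not identically zero. Recall
\cite{g} that a complex polynomial of degree $n+1$ is {\it ultra-Morse} if its
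highest homogeneous part has no multiple factors and it has $n^2$ distinct
critical values.

\begin{theorem}\label{mult}
Let $n\ge2$. For all ultra-Morse polynomials $H$ of degree $n+1$ outside a
proper algebraic subset, the following holds at each critical point. Suppose
that $w\in\pp_{2n-2}$, $v\in\pp_{n-1}$, and
\begin{equation}\label{flat}
c_0(w)=0,\qquad k\,c_k(w)+c_{k-1}(v)=0\quad\text{for }1\le k\le3n^2 .
\end{equation}
Then $w=XH$ and $v=-\dv X$ for a polynomial vector field $X$ with
$\deg X\le\deg w-n$.
\end{theorem}

Take $v=0$ and $\deg w<n$. We find that the integral of a nonexact form of
degree at most $n$ over $\delta_p(t)$ has a zero of multiplicity at most
$3n^2+1$ at $t_p$.

\section{Upper bound of multiplicity. Proof of Theorem \ref{mult}}

\subsection{Formal Laplace transforms of periods}

Let $\partial_f$ denote the derivative along the deformation $H+sf$ at $s=0$.
The Gelfand--Leray formulas \cite{agv} give
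$$J_{XH}'=J_{\dv X},\qquad \partial_fJ_w(t)=-J_{fw}'(t),\qquad
\partial_ft_p=f(p).$$
Introduce a formal variable $b$ and put
$\Psi_p(w)=\beta_p\sum_k k!\,c_k(w)b^k$. Comparing Taylor coefficients, we get
\begin{equation}\label{psi}
\Psi_p(XH)=b\,\Psi_p(\dv X),\qquad
\Psi_p(fw)=(f(p)-b\,\partial_f)\Psi_p(w).
\end{equation}
We extend $\Psi_p$ to $\cc[x,y,b]$ by linearity over $\cc[b]$. Condition
(\ref{flat}) then says that $\Psi_p(w+bv)$ has order greater than $3n^2$
in $b$.

If $W\in\cc[x,y,b]$ depends holomorphically on $H$ and $f\in\pp_{n+1}$, put
$D_fW=fW-b\,\partial_fW$. By (\ref{psi}),
\begin{equation}\label{df}
\Psi_p(D_fW)=(f(p)-b\,\partial_f)\big(\Psi_p(W)\big),
\end{equation}
where on the right both $H$ and $W$ are differentiated.

\subsection{Reduction to a monomial basis}

Let $H$ be ultra-Morse, with highest part $h$ and critical points
$p_1,\dots,p_\mu$, $\mu=n^2$. Write $\Psi_j=\Psi_{p_j}$. Choose a monomial
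basis $e_1,\dots,e_\mu$ of $\cc[x,y]/(h_x,h_y)$. It contains all the monomials
of degree less than $n$, and $\deg e_i\le2n-2$. By induction on the degree,
every polynomial $w$ can be written as
\begin{equation}\label{division}
w=r+XH,\qquad r\in\operatorname{span}(e_i),\quad \deg r\le\deg w,\quad
\deg X\le\deg w-n .
\end{equation}
In particular, the $e_i$ span the functions on the critical set, so
$\det(e_i(p_j))\ne0$. Hence $\det(\Psi_j(e_i))$ is an invertible power series.

Give $x$ and $y$ weight 1, and give $b$ weight $n+1$. Replacing $XH$ by
$b\dv X$ in (\ref{division}) changes no $\Psi_j$ and does not increase the
weight. Repeating this, as in \cite{ga}, we obtain for every $W\in\cc[x,y,b]$
polynomials $q_i(b)$ such that
\begin{equation}\label{red}
\Psi_j(W)=\sum_iq_i(b)\Psi_j(e_i)\quad\text{for all }j,\qquad
\deg q_i\le\frac{\operatorname{weight}W}{n+1}.
\end{equation}

\begin{proposition}\label{nonzero}
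Let $w\in\pp_{2n-2}$ and $v\in\pp_{n-1}$. If $\Psi_j(w+bv)=0$ for some $j$,
then $w=XH$ and $v=-\dv X$ with $\deg X\le\deg w-n$.
\end{proposition}

\begin{proof}
Choose a polynomial vector field $X_0$ with $\dv X_0=v$. By (\ref{psi}), the
form $(w+X_0H)\,dx\wedge dy/dH$ has identically zero period over one vanishing
cycle. For an ultra-Morse polynomial the monodromy orbit of a vanishing cycle
spans the first homology of the level curve (\cite{i}, see also
\cite[1.3]{g}). So all the periods vanish, and $\Psi_j(w+bv)=0$ for every $j$.

Write $w$ as in (\ref{division}). Then $\Psi_j(r+b(v+\dv X))=0$ for all $j$.
The polynomial $v+\dv X$ has degree less than $n$, so it lies in the span of
the $e_i$, as does $r$. Since $(\Psi_j(e_i))$ is invertible, both are zero.
\end{proof}

\subsection{A determinant of second derivatives}

As in \cite{mar}, we compare the order of a determinant with its degree. Here
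the derivatives are taken in the coefficients of $H$ and not in $t$. This
allows us to stop at derivatives of the second order.

\begin{proof}[Proof of Theorem \ref{mult}]
Equations (\ref{flat}) are linear in $(w,v)$, and their coefficients are
algebraic functions of $H$. Outside a proper algebraic subset of Hamiltonians,
their rank is locally constant for each critical point.

Suppose that for such an $H$ there is a solution that is not of the asserted
form. It extends to a solution $W=w+bv$ depending holomorphically on $H$ in a
small ball. By Proposition \ref{nonzero}, all the series $\Psi_j(W)$ are
nonzero at its center. Passing to a smaller ball, not necessarily concentric,
we may assume that
$$\Psi_j(W)=l_jb^{o_j}+O(b^{o_j+1}),$$
where the orders $o_j$ are constant and the functions $l_j$ do not vanish. By
(\ref{flat}), one of the $o_j$ exceeds $3n^2$.

Write $e_i=f_if_i'$ with monomials $f_i,f_i'$ of degree at most $n-1$, and put
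$W_i=D_{f_i}D_{f_i'}W$. By (\ref{df}),
$$\Psi_j(W_i)=e_i(p_j)\,l_jb^{o_j}+O(b^{o_j+1}).$$
Therefore $\det(\Psi_j(W_i))$ has order exactly $\sum_jo_j$.

On the other hand, $W$ has weight at most $2n$, so each $W_i$ has weight at
most $2n+2(n+1)<4(n+1)$. By (\ref{red}), the same determinant is a polynomial
in $b$ of degree at most $3\mu$ times an invertible series. Hence
$\sum_jo_j\le3n^2$, a contradiction.
\end{proof}

\section{Lower bound of Taylor coefficients. Proof of Theorem \ref{taylor}}

In Sections 3 and 4 the letter $C$ denotes absolute constants, and $G=G_p$ is
the random polynomial of Theorem \ref{taylor}. Its Hessian determinant
$\Delta=4g_{20}g_{02}-g_{11}^2$ at the origin is almost surely nonzero. We give
the variable $g_\alpha$ the {\it weight} $|\alpha|$.

\subsection{Four lemmas and the proof modulo them}

\begin{lemma}\label{integer}
For any monomial $w$, the function $\Delta^{3k}c_k(w)$ is a polynomial in the
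$g_\alpha$ of weight at most $12k$. Its coefficients are integers, and the sum
of their moduli is at most $C^k$.
\end{lemma}

\begin{lemma}\label{small}
Let $P\ne0$ be a polynomial in the $g_\alpha$ with integer coefficients, of
weight at most $D$, where $D\ge1$. Then
\begin{equation}\label{smallball}
\Prob\{|P(G)|\le\Lambda^{-12D}\}\le\Lambda^{-3},
\end{equation}
\begin{equation}\label{logder}
\Exp\left|\frac1{P(G)}\frac{\partial P(G)}{\partial a_\alpha}\right|^{1/2}
\le3D\Lambda^{|\alpha|/2}\quad\text{for }|\alpha|\ge2 .
\end{equation}
\end{lemma}

\begin{lemma}\label{linear}
Let $M$ be a real injective matrix depending smoothly on a parameter, and let a
dot denote the derivative. Suppose that at some parameter value each maximal
minor $P$ of $M$ satisfies $|\dot P|\le L|P|$. Let $u$ be a unit vector at
which $\|Mu\|$ attains its minimum $\sigma$. Then
$\dist(\dot Mu,\im M)\le L\sigma$.
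\end{lemma}

\begin{lemma}\label{syz}
Let $n$ be larger than an absolute constant, and let
$\ell=\lfloor10^{-6}n\rfloor$. With probability at least $1-\Lambda^{-3}$,
either $G$ is not $\Lambda$-bounded, or
\begin{equation}\label{norel}
\|fu+XG\|\ge\Lambda^{-2n^2}\|(f,X)\|
\end{equation}
for all $u\in\pp_{n-1}$ with $\|u\|=1$, all $f\in\pp_\ell$, and all vector
fields $X$ of degree at most $\ell$.
\end{lemma}

The first three Lemmas are proved in 3.2--3.4, and the last one in Section 4.

\begin{proof}[Proof of Theorem \ref{taylor}]
If $m>n/2$, we replace $m$ by $n$. This changes $m^2$ by a factor of at most 4.
We are left with two cases, in which we fix $\nu$ and $\ell$ as follows:
$$\text{Case 1: }\ 2m\le n,\quad \nu=2m,\quad\ell=m;$$
$$\text{Case 2: }\ m=n,\quad \nu=n,\quad \ell=\lfloor10^{-6}n\rfloor .$$
Put $N=3\nu^2$. In both cases $N\le12m^2$ for the original $m$. All the vector
spaces in this proof are real. Define
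$$M:\pp_{m-1}\to\rr^{N+1},\qquad (Mu)_k=\Delta^{3k}c_k(u),\quad0\le k\le N,$$
and let $\sigma$ be the least singular value of $M$. Assume that $G$ is
$\Lambda$-bounded. Then $|\Delta|\le5\Lambda^4$, so it is enough to prove that
\begin{equation}\label{sigma}
\sigma\ge\Lambda^{-Cm^2}.
\end{equation}

By Lemma \ref{integer}, $\|M\|\le\Lambda^{Cm^2}$, and the maximal minors of $M$
are integer polynomials of weight at most $Cm^4$. By Theorem \ref{mult}, $M$ is
injective for some complex $G$ of degree $\nu+1\le n+1$. So one of these minors
is a nonzero polynomial. Now (\ref{smallball}) gives
$\sigma\ge\Lambda^{-Cm^4}$ outside an event of probability $\Lambda^{-3}$. This
proves (\ref{sigma}) for bounded $m$, and from now on $m$ is large.

\smallskip
{\it Step 1. A larger matrix.} Define
$T:\pp_{m-1+\ell}\oplus\pp_{m-1}\to\rr^{N+2}$ by
$$T(w,v)_0=c_0(w),\qquad
T(w,v)_{k+1}=\Delta^{3k+3}\big((k+1)c_{k+1}(w)+c_k(v)\big),\quad0\le k\le N .$$
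Let $\mathcal X$ be the space of vector fields of degree at most
$m-1+\ell-\nu$. In Case 1 it is zero, and in Case 2 it consists of the fields
of degree less than $\ell$. By (\ref{psi}),
\begin{equation}\label{ker}
T(XG,-\dv X)=0\quad\text{for }X\in\mathcal X .
\end{equation}
By Theorem \ref{mult}, for some complex $G$ of degree $\nu+1$ the kernel of $T$
contains nothing else. So $T$ has a minor $P$, not identically zero, of size
$$r=\dim\pp_{m-1+\ell}+\dim\pp_{m-1}-\dim\mathcal X\le Cm^2 .$$
By Lemma \ref{integer} and (\ref{smallball}), outside an event of probability
$\Lambda^{-3}$ we have
\begin{equation}\label{minor}
|P|\ge\Lambda^{-Cm^4},\qquad \|T\|\le\Lambda^{Cm^2}.
\end{equation}

{\it Step 2. One small period produces many.} Put $\mathcal F=x^3\pp_{\ell-3}$
and $q=\dim\mathcal F\ge m^2/C$. For $f\in\mathcal F$ the deformation $G+sf$
does not change the 2-jet of $G$ at the origin. So (\ref{psi}) gives
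$\partial_fc_k(u)=-(k+1)c_{k+1}(fu)$, that is,
\begin{equation}\label{tfu}
T(fu,v)=\big(0,\ \Delta^3(Mv-(\partial_fM)u)\big)
\quad\text{for all }u,v\in\pp_{m-1}.
\end{equation}

The matrix $M$ has at most $2^{N+1}$ maximal minors. Apply (\ref{logder}) and
Markov's inequality to each minor that is not identically zero, and to each
$\alpha$ with $2\le|\alpha|\le\ell$. Outside an event of probability
$\Lambda^{-3}$, all these logarithmic derivatives are at most $\Lambda^{Cm^2}$
in modulus. The deformation $G+sf$ is induced by $H+sf(z-p)$, and
$\|f(z-p)\|\le C^m\|f\|$. So Lemma \ref{linear} applies to $\partial_f$ with
$L=\Lambda^{Cm^2}\|f\|$.

Fix a unit vector $u$ with $\|Mu\|=\sigma$. Define a linear map
$f\mapsto v(f)$ by requiring $Mv(f)$ to be the orthogonal projection of
$(\partial_fM)u$ to $\im M$. By Lemma \ref{linear}, (\ref{ker}) and
(\ref{tfu}),
\begin{equation}\label{many}
\|T(fu+XG,\ v(f)-\dv X)\|\le\Lambda^{Cm^2}\sigma\|f\|
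\quad\text{for }f\in\mathcal F,\ X\in\mathcal X .
\end{equation}

{\it Step 3. The small periods are independent.} We have
\begin{equation}\label{indep}
\|fu+XG\|\ge\Lambda^{-Cm^2}\|(f,X)\|
\quad\text{for }f\in\mathcal F,\ X\in\mathcal X .
\end{equation}
In Case 1 this is (\ref{gelf}), since $X=0$. In Case 2 it holds outside an
event of probability $\Lambda^{-3}$, by Lemma \ref{syz}.

By (\ref{indep}), the vectors to which $T$ is applied in (\ref{many}) form a
subspace of dimension $q+\dim\mathcal X$, that is, of codimension $r-q$. By
(\ref{many}) and (\ref{indep}), the norm of $T$ on this subspace is at most
$\Lambda^{Cm^2}\sigma$. Therefore the singular values of $T$, in decreasing
order, are at most $\Lambda^{Cm^2}\sigma$ from the $(r-q+1)$-st on. A minor of
size $r$ does not exceed the product of the $r$ largest singular values. So
(\ref{minor}) gives
$$\Lambda^{-Cm^4}\le|P|\le\|T\|^{r-q}\big(\Lambda^{Cm^2}\sigma\big)^q
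\le\Lambda^{Cm^4}\sigma^q .$$
Since $q\ge m^2/C$, this is (\ref{sigma}). The three excluded events have total
probability at most $3\Lambda^{-3}\le\Lambda^{-1}$.
\end{proof}

\subsection{Integrality. Proof of Lemma \ref{integer}}

Write $G=\xi\eta+R$, where $\xi=s_1x+s_2y$, $\eta=s_3x+s_4y$, and $R$ consists
of the terms of degree at least 3. Then $\Delta=-(s_1s_4-s_2s_3)^2$. Let
$\langle\phi\rangle_d$ be the coefficient of $\xi^d\eta^d$ in a polynomial
$\phi$. A small torus $|\xi|=|\eta|=\text{const}$ is homologous to the Leray
tube around the vanishing cycle. So the residue formula gives
\begin{equation}\label{ck}
c_k(w)=\frac1{(2\pi i)^2}\iint\frac{w\,d\xi\wedge d\eta}{(\xi\eta+R)^{k+1}}
=\sum_{j=0}^{2k}(-1)^j\binom{k+j}{j}\langle wR^j\rangle_{k+j}.
\end{equation}
The terms with $j>2k$ vanish, because then $3j>2(k+j)$.

For a monomial $\phi$ of degree $2d$,
$$\Delta^d\langle\phi\rangle_d=\frac1{d!^2}
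\big(g_{02}\partial_x^2-g_{11}\partial_x\partial_y+g_{20}\partial_y^2\big)^d\phi .$$
This is a polynomial of weight $2d$ in $g_{20},g_{11},g_{02}$. Its coefficients
are rational, and the sum of their moduli is at most $12^d$. Expressing $x,y$
through $\xi,\eta$, we see that it is an integer polynomial in
$s_1,\dots,s_4$. The polynomials $g_{20},g_{11},g_{02}$ in $s_1,\dots,s_4$
remain algebraically independent modulo every prime. Hence the rational
coefficients are integers.

In (\ref{ck}) we have $d=k+j\le3k$. The part of $wR^j$ of degree $2d$ is a sum
of at most $C^d$ terms. Each is a monomial in $z$ times a monomial in the
$g_\alpha$ of weight at most $2d$. So $\Delta^{3k}\langle wR^j\rangle_d$ is an
integer polynomial of weight at most $4(3k-d)+2d+2d=12k$, and the sum of the
moduli of its coefficients is at most $C^k$. The Lemma follows.

\subsection{Small values and logarithmic derivatives.
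Proof of Lemma \ref{small}}

Inequality (\ref{smallball}) is of the Carbery--Wright type \cite{cw}, and
(\ref{logder}) is an elementary form of Nevanlinna's lemma on the logarithmic
derivative. Both follow from one estimate. If a real random variable $a$ has a
density bounded by $A$, then for every $\zeta\in\cc$
\begin{equation}\label{half}
\Exp|a-\zeta|^{-1/2}\le A\int_{-1/(2A)}^{1/(2A)}|s|^{-1/2}ds\le3\sqrt A .
\end{equation}
As a function of one coefficient $a_\alpha$, the value $P(G)$ is a polynomial
of degree at most $D$. Its logarithmic derivative is a sum of at most $D$ terms
$(a_\alpha-\zeta_i)^{-1}$. This gives (\ref{logder}).

To prove (\ref{smallball}), order the indices so that $|\alpha|$ does not
decrease. Each $g_\alpha$ equals $a_\alpha$ plus a linear combination of later
coefficients of $H$. Let $g_\alpha$ be the first variable, and let $d$ be the
degree of $P$ in it. Then $P=P_1\prod_{i=1}^d(a_\alpha-\zeta_i)$, where $P_1$
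and the $\zeta_i$ depend only on later coefficients. Here $P_1$ is a nonzero
integer polynomial in the later $g$'s, of weight at most $D-d|\alpha|$. Average
over $a_\alpha$ alone. By H\"older's inequality and (\ref{half}),
$$\Exp_{a_\alpha}|P|^{-1/(2D)}\le
\big(3\Lambda^{|\alpha|/2}\big)^{d/D}|P_1|^{-1/(2D)} .$$
Continue in the same way with $P_1$, keeping the exponent $1/(2D)$. The process
ends with a nonzero integer. Hence $\Exp|P|^{-1/(2D)}\le3\Lambda^{1/2}$. By
Markov's inequality, the probability in (\ref{smallball}) is at most
$3\Lambda^{1/2-6}\le\Lambda^{-3}$.

\subsection{Variation of the image of a matrix. Proof of Lemma \ref{linear}}

Complete $u=u_1$ to an orthonormal basis $u_1,\dots,u_d$ such that the vectors
$Mu_i$ are pairwise orthogonal. Keep this basis fixed as the parameter varies.
Up to a common sign, the coordinates of $F=Mu_1\wedge\dots\wedge Mu_d$ are the
maximal minors of $M$. So $\|\dot F\|\le L\|F\|$.

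Let $e$ be a unit vector orthogonal to $\im M$. Take the scalar product of
$\dot F$ with the unit multivector proportional to
$e\wedge Mu_2\wedge\dots\wedge Mu_d$. The terms of $\dot F$ that contain the
factor $Mu_1$ contribute zero. The remaining term contributes
$(\dot Mu,e)\|F\|/\sigma$. Hence $|(\dot Mu,e)|\le L\sigma$, which proves the
Lemma.

\section{Approximate relations of low degree. Proof of Lemma \ref{syz}}

\subsection{Plan of the proof}

In this Section polynomials may have complex coefficients. The letter $E$
denotes quantities of the form $(n\Lambda)^{Cn}$, where the absolute constant
$C$ may change from line to line. Put
$$\eta_0=\Lambda^{-n^2},\qquad \eta_{i+1}=\eta_i^{0.9},\qquad
i_*=\lceil\log_24n\rceil .$$
Since $0.9^{\log_2n}>n^{-1/6}$, for large $n$ we have
\begin{equation}\label{negl}
\eta_0\le\eta_i\le\Lambda^{-n^{3/2}},\qquad E\le\eta_i^{-0.01}
\qquad\text{for }0\le i\le i_* .
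\end{equation}

\begin{proposition}\label{rel}
Consider the event that $G$ is $\Lambda$-bounded and there exist $f$ and $X$ of
degrees at most $\ell$ and $u\in\pp_{n-1}$ with
\begin{equation}\label{approx}
\|f\|=\|X\|=1,\qquad \|fu+XG\|\le\eta_0 .
\end{equation}
Its probability is at most $\Lambda^{-3}$.
\end{proposition}

This implies Lemma \ref{syz}. Indeed, suppose that $G$ is $\Lambda$-bounded,
$\|u\|=\|(f,X)\|=1$ and $\|fu+XG\|<\eta_0^2$. If $\|X\|\le\eta_0$, then
$\|fu\|\ge1/E$ by (\ref{gelf}), while $\|XG\|\le E\eta_0$. This contradicts
(\ref{negl}). So $\|X\|>\eta_0$. Dividing by $\|X\|$ and moving a constant
factor from $f$ to $u$, we get (\ref{approx}). If $f=0$, we first replace
$(f,u)$ by $(1,0)$.

Relation (\ref{approx}) says that the rational vector field $Y=X/f$ takes $G$
almost to a polynomial of degree less than $n$. For a fixed $Y$ this imposes
some number $\kappa$ of linear conditions on $G$. In 4.2 we show that
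$\kappa\ge n/4$. In 4.3 we show that the fields imposing only $\kappa$
conditions depend on $O(\ell\kappa/n)$ parameters. This is much less than
$\kappa$, and a union bound over a net finishes the proof in 4.4. Balancing the
size of a net against a small ball probability in this way is a standard method
in random matrix theory \cite{rv}.

\subsection{The number of conditions}

Let $\|f\|=\|X\|=1$. The mean of $|f|^2$ over the pairs of $(\ell+1)$-st roots
of unity equals 1. So $|f(z_0)|\ge1$ at one such pair $z_0$. We treat each
$z_0$ separately, and pass to the coordinates $n^3(z-z_0)$, again denoted by
$(x,y)$. This changes the norms of polynomials and vector fields of degree
$O(n)$ by factors between $1/E$ and $E$. In the new closed unit bidisc
$|f|\ge1/2$. Thus $Y=X/f$ is holomorphic and bounded by $E$ there.

Let $\mathcal Y$ be the set of all the fields obtained in this way for the
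given $z_0$. It does not depend on $G$. For $Y\in\mathcal Y$ and
$\phi\in\pp_{n+1}$, let $L_Y\phi$ be the sum of the terms of degree at least
$n$ in the Taylor series of $Y\phi$. Relation (\ref{approx}) implies
\begin{equation}\label{lg}
\|L_YG\|\le E\eta_0 .
\end{equation}
Let $\kappa_i(Y)$ be the number of singular values of $L_Y$ greater than
$\eta_i$. There is a subspace $S_i\subset\pp_{n+1}$ of codimension
$\kappa_i(Y)$ on which $L_Y$ has norm at most $\eta_i$.

\begin{proposition}\label{kappa}
For every $Y\in\mathcal Y$ and $i\le i_*$ one has $\kappa_i(Y)\ge n/4$.
\end{proposition}

\begin{proof}
The field $X=fY$ has degree at most $\ell$ and norm at least $1/E$. So for some
$k\le\ell$ the homogeneous part $Y_k$ of degree $k$ of $Y$ has norm at least
$1/E$. Put $j=n+1-k\ge n/2$. If $\phi$ is homogeneous of degree $j$, then the
part of degree $n$ of $Y\phi$ is $Y_k\phi$.

Suppose that $2\kappa_i<j$. Then there is a homogeneous polynomial $w$ of
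degree $j-1$ with $\|w\|=1$ and $xw,yw\in S_i$. So $Y_k(xw)$ and $Y_k(yw)$ have
norms at most $\eta_i$. The Jacobian of $(xw,yw)$ equals $jw^2$. By Cramer's
rule, $\|w^2Y_k\|\le E\eta_i$. This contradicts (\ref{gelf}) and (\ref{negl}).
\end{proof}

We have $\kappa_0\le\dim\pp_{n+1}\le n^2$ and $\kappa_{i_*}\ge n/4$. So for
every $Y$ there is an $i<i_*$ with $\kappa_{i+1}\ge\kappa_i/2$. In other words,
$\mathcal Y$ is covered by the classes
$$\mathcal Y(i,\kappa)=\{Y\in\mathcal Y:\ \kappa_i(Y)=\kappa,\
\kappa_{i+1}(Y)\ge\kappa/2\},\qquad i<i_*,\quad \frac n4\le\kappa\le n^2 .$$

\subsection{The number of parameters}

Fix a class $\mathcal Y(i,\kappa)$, and put
$d=\lceil12\kappa/n\rceil\le16\kappa/n$. For $\phi\in\pp_k$ write
$\hat\phi(s,\tau)=\tau^k\phi(1/\tau,s/\tau)$. This operation preserves norms
and respects products. We apply it to $f$ and to the components of $X$ with
$k=\ell$.

Let $\mathcal V$ be the space of pairs $V=(V_0,V_1)$, where $V_0$ is a
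polynomial and $V_1$ is a pair of polynomials in $(s,\tau)$, all of degree less
than $24\ell$ in $s$ and less than $d$ in $\tau$. Its complex dimension is
$72\ell d$.

\begin{proposition}\label{repr}
For every $Y=X/f\in\mathcal Y(i,\kappa)$ there exists a unit vector
$V\in\mathcal V$ such that
\begin{equation}\label{vrep}
\|V_0\hat X-\hat fV_1\|\le E\eta_i .
\end{equation}
\end{proposition}

\begin{proof}
If $d>n/2$, take a multiple of $(\hat f,\hat X)$. Suppose that $d\le n/2$.

We first find many solutions of large degree in $s$. Consider the polynomials
$w$ that have only terms of degrees $n-d+1,\dots,n$ and satisfy
$w,xw,yw\in S_i$. They form a space of dimension at least
$dn/2-3\kappa\ge dn/4$. We have
$$wY=\big(Y(xw)-x\,Yw,\ Y(yw)-y\,Yw\big).$$
So $wY$ differs from its Taylor polynomial $X'$ of degree $n$ by a series of
norm at most $4\eta_i\|w\|$. Multiplying by $f$, we get
$\|wX-fX'\|\le\theta\|w\|$ with $\theta=E\eta_i$. The field $X'$ depends
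linearly on $w$, and it too has only terms of degrees $n-d+1,\dots,n$.

Put $V=(\hat w,\hat X')$, where the hat is taken with $k=n$. We regard $V$ as a
polynomial in $s$ of degree at most $n$ with values in $\cc^{3d}$. The operator
$V\mapsto V_0\hat X-\hat fV_1$ is the multiplication by a matrix polynomial
$A(s)$ of degree at most $\ell$. Thus $\|AV\|\le\theta\|V\|$ on a space of
dimension at least $dn/4$.

Now we lower the degree in $s$. For $|s|=1$, let $N(s)\subset\cc^{3d}$ be
spanned by the eigenvectors of $A(s)^*A(s)$ with eigenvalues at most
$\theta^2$. Recall that the squared norm of a polynomial of degree less than
$j$ is the mean of its squared modulus over the vertices of any regular
$j$-gon inscribed in the unit circle.

Take $j=n+\ell+1$. The sum of $\dim N(s)$ over the vertices is at least $dn/4$.
Otherwise our space would contain a nonzero $V$ with $V(s)\perp N(s)$ at all
the vertices, and then $\|AV\|>\theta\|V\|$. Averaging over the rotations of
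the polygon, we see that the mean of $\dim N(s)$ over the circle is at least
$d/8$.

Hence there is a regular $25\ell$-gon on whose vertices
$\sum\dim N(s)\ge25\ell d/8$. Requiring $V(s)\in N(s)$ at these vertices
imposes at most $75\ell d-25\ell d/8<72\ell d$ linear conditions. So they have
a unit solution $V\in\mathcal V$. Since $AV$ has degree less than $25\ell$, we
get $\|AV\|\le\theta$.
\end{proof}

\begin{corollary}\label{net}
The class $\mathcal Y(i,\kappa)$ contains a set of at most
$\eta_i^{-\kappa/200}$ fields such that every field of the class is within
$E\eta_i$ of one of them, uniformly in the unit bidisc.
\end{corollary}

\begin{proof}
The unit sphere of $\mathcal V$ has an $\eta_i$-net with at most
$$(3/\eta_i)^{144\ell d}\le\eta_i^{-288\cdot16\,\ell\kappa/n}
\le\eta_i^{-\kappa/200}$$
points. After enlarging $E$, each field of the class satisfies (\ref{vrep})
with $V$ from this net. Inequalities (\ref{gelf}) and (\ref{vrep}) give
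$\|V_1\|\le E\|V_0\|+E\eta_i$, so $\|V_0\|\ge1/E$.

Suppose that $X/f$ and $X_1/f_1$ correspond to the same point $V$. Eliminating
$V_1$, we get $\|V_0(\hat f_1\hat X-\hat f\hat X_1)\|\le E\eta_i$. By
(\ref{gelf}), $\|f_1X-fX_1\|\le E\eta_i$. Since $|f|,|f_1|\ge1/2$, the two
fields differ by at most $E\eta_i$ in the bidisc. It remains to choose one
field for each point of the net that is used.
\end{proof}

\subsection{The union bound. Proof of Proposition \ref{rel}}

Suppose that $G$ is $\Lambda$-bounded and (\ref{lg}) holds for a field from
$\mathcal Y(i,\kappa)$. Since $\|G\|\le E$, one of the fields $Y$ chosen in
Corollary \ref{net} satisfies
\begin{equation}\label{lg2}
\|L_YG\|\le E\eta_i .
\end{equation}
Let us estimate the probability of (\ref{lg2}) for a fixed $Y$.

We have $G=Ba$, where $a=(a_\alpha)_{|\alpha|\ge2}$ and $B$ is a complex linear
map. Its image has codimension 3 in $\pp_{n+1}$, and $\|Ba\|\ge\|a\|/E$. Put
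$k=\lceil\kappa/3\rceil\le\kappa/2-3$. Since $\kappa_{i+1}(Y)\ge\kappa/2$, the
Hermitian matrix $\Gamma=(L_YB)^*L_YB$ has at least $k$ eigenvalues greater
than $(\eta_{i+1}/E)^2$.

For real $a$ we have $\|L_YG\|^2=a^T(\operatorname{Re}\Gamma)a$. Moreover,
$\operatorname{Re}\Gamma=(\Gamma+\overline\Gamma)/2\ge\Gamma/2$. So the sum of
the principal minors of size $k$ of $\operatorname{Re}\Gamma$ is at least
$(\eta_{i+1}/E)^{2k}$. There are at most $n^{2k}$ such minors. Hence one of
them satisfies the same bound with a larger $E$.

Fix all the coefficients $a_\alpha$ except the $k$ that correspond to this
minor. Then (\ref{lg2}) confines these $k$ coefficients to an ellipsoid of
volume at most $(E\eta_i/\eta_{i+1})^k$. Their joint density is at most
$\Lambda^{(n+1)k}$. By (\ref{negl}), the probability of (\ref{lg2}) is at most
$$(E\eta_i^{0.1})^k\le\eta_i^{0.03\kappa}.$$

Summing over the fields of Corollary \ref{net}, we get at most
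$\eta_i^{\kappa/40}\le\Lambda^{-n^2}$. There are at most $n^5$ choices of
$(z_0,i,\kappa)$. The total probability is therefore less than $\Lambda^{-3}$
for large $n$. This proves Proposition \ref{rel}, and with it Lemma \ref{syz}
and Theorem \ref{taylor}.

\section{From Taylor coefficients to zeros. Proof of Theorem \ref{main}}

\subsection{Reduction to a deterministic statement}

\begin{lemma}\label{count}
Let $H_0\in\mathcal O$ be ultra-Morse on $K$. There exist a neighborhood $\uu_0$
of $H_0$ and a constant $C=C(H_0,K)$ with the following property. The critical
points of $H_0$ in $K$ continue to nondegenerate critical points $p_j(H)$ of
the functions $H\in\uu_0$. Let $H\in\uu_0$, $N\ge1$, and let $u$ be a real
polynomial with $\|u\|=1$. Suppose that at each point $p_j(H)$
\begin{equation}\label{hyp}
\max_{k\le N}|c_k(u)|\ge e^{-N}.
\end{equation}
Then a form $\omega$ with $d\omega=u\,dx\wedge dy$ has zero integral over at
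most $CN$ ovals of $H$ in $K$, counted with multiplicities.
\end{lemma}

The Lemma is proved in 5.2.

\begin{proof}[Proof of Theorem \ref{main}]
Cover $\kk$ by finitely many sufficiently small neighborhoods given by Lemma
\ref{count}, and let $\uu$ be their union. By Cauchy's inequalities there is a
$C_0\ge1$ such that $G_p$ is $C_0$-bounded whenever $H$ lies in one of these
neighborhoods and $p$ is one of the corresponding points $p_j(H)$. Put
$$\Lambda=20C_0^4\lambda^2/\eps .$$
Then $H$ is $\Lambda$-regular. Call $G_p$ {\it bad} if it is $C_0$-bounded, has
$\Delta\ne0$ and violates (\ref{tb}). For each fixed $p\in[-1,1]^2$ this
happens with probability at most $\Lambda^{-1}$, by Theorem \ref{taylor}.

We have to pass from a fixed point to the critical points of $H$. The
polynomials $G_p$ depend only on
$H_{\ge2}=\sum_{|\alpha|\ge2}a_\alpha z^\alpha$. A point $p$ is critical for
$H$ if and only if $(a_{10},a_{01})=-\nabla H_{\ge2}(p)$. The Jacobian of the
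map $-\nabla H_{\ge2}$ at $p$ is the Hessian determinant of $G_p$. Its modulus
is at most $5C_0^4$ when $G_p$ is bad. The pair $(a_{10},a_{01})$ is
independent of $H_{\ge2}$ and has density at most $\lambda^2$. So the
probability that $H$ has a critical point $p\in[-1,1]^2$ with bad $G_p$ is at
most
$$5C_0^4\lambda^2\int_{[-1,1]^2}\Prob\{G_p\text{ is bad}\}\,dp\le\eps .$$

A translation by $p$ changes the norms in $\pp_{m-1}$ by a factor of at most
$C^m$. Hence, outside the above event and for $H\in\uu$, condition (\ref{hyp})
holds for every real unit vector $u\in\pp_{m-1}$ with $N=Cm^2\ln\Lambda$. Lemma
\ref{count} now gives (\ref{mainb}).
\end{proof}

\subsection{Centers, loops and regular ovals. Proof of Lemma \ref{count}}

Here $C$ denotes constants depending on $H_0$ and $K$ only. We use two
classical facts; see \cite{iy} and \cite[Chapter I]{le}. Let $F$ be holomorphic
on a fixed connected Riemann surface, with $|F|\le C$, and let
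$|F|\ge e^{-CN}$ at some point of a fixed compact subset. Then:

\begin{itemize}
\item[(a)] $F$ has at most $CN$ zeros on any fixed compact subset (Jensen's
inequality);
\item[(b)] if the surface is a disc $|t|<\tau$, then $|F|\ge e^{-CN}$ on some
circle $|t|=\rho$ with $\tau/4\le\rho\le\tau/2$ (Cartan's lemma).
\end{itemize}

Since $\|u\|=1$, we may take $\omega$ with $\|\omega\|\le1$. Then $\omega$ is
bounded on each compact subset of the bidisc, independently of its degree.

Consider the Hausdorff limits $\Gamma$ of ovals in $K$ of functions
$H\to H_0$. They form a compact family. So it is enough to find for each
$\Gamma$ a neighborhood in the Hausdorff metric in which the required bound
holds for all $H$ close to $H_0$.

Each $\Gamma$ is connected, lies in a level set of $H_0$, and is invariant
under the Hamiltonian flow. It contains at most one critical point. It is not a
saddle alone, because every oval surrounds an extremum. Thus $\Gamma$ is an
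extremum, or a saddle with one or two separatrix loops, or an oval. In each
case the ovals of $H$ close to $\Gamma$ belong to a single family parametrized
by the value $t$ of $H$.

Near a critical point $p=p_j(H)$ we shift $t$ so that $t_p=0$, and put
$V(t)=\int_{\delta_p(t)}\omega$. Morse coordinates can be chosen in a
neighborhood of fixed size for all $H$ close to $H_0$. Hence $V$ is holomorphic
and bounded by $C$ in a fixed disc $|t|<\tau$. By (\ref{defc}), (\ref{hyp}) and
Cauchy's inequalities,
\begin{equation}\label{vlow}
\max_{|t|=\tau/2}|V|\ge e^{-CN}.
\end{equation}

{\it Case 1: $\Gamma$ is an extremum.} Then $I=\pm V$, and the bound follows
from (a).

\smallskip
{\it Case 2: $\Gamma$ is a saddle with one or two loops.} The ovals close to
$\Gamma$ lie on one side of the critical level, say $t>0$. Integrate $\omega$
termwise along the hyperbolas in Morse coordinates. This gives the
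Picard--Lefschetz representation \cite{agv}
$$I(t)=A(t)+B(t)\ln t,\qquad B=\frac{\iota}{2\pi i}V .$$
Here $|\iota|\in\{1,2\}$ is the number of passages of the oval near the saddle.
Two passages do not cancel each other, since each adds a positive unbounded
term to the period of the motion. The functions $A$ and $B$ are real on the
real axis. They are holomorphic and bounded by $C$ for $|t|<\tau$, if $\tau$
was chosen small enough.

Consider the function
$$F=t(I'B-IB')=t(A'B-AB')+B^2 .$$
It is holomorphic and bounded by $C$ for $|t|<3\tau/4$. By (\ref{vlow}) and
(b), $|B|\ge e^{-CN}$ on a circle $|t|=\rho\le\tau/2$. On this circle
$$\oint\frac{F\,dt}{tB^2}=\oint d\Big(\frac AB\Big)+\oint\frac{dt}t=2\pi i .$$
So $\max|F|\ge\min|B|^2\ge e^{-CN}$ there. By (a), both $F$ and $B$ have at
most $CN$ zeros in $|t|\le\tau/2$.

Apply Rolle's theorem to $I/B$ on each of the intervals into which the zeros of
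$B$ divide $(0,\tau/2)$. At a common zero of $I$ and $B$, the multiplicity of
$I$ does not exceed that of $F$. Hence the number of zeros of $I$ on
$(0,\tau/2)$ is at most the total number of zeros of $F$ and $B$ plus one. This
is at most $CN$.

Note also that $I(e^{2\pi i}t)-I(t)=2\pi iB(t)$. So $|I|\ge e^{-CN}$ at some
point of the arc $|t|=\tau/2$, $|\arg t|\le3\pi$. On the other hand, $|I|\le C$
on the sector
\begin{equation}\label{sector}
\tau/8<|t|<\tau,\qquad |\arg t|<4\pi
\end{equation}
of the Riemann surface of the logarithm.

\smallskip
{\it Case 3: $\Gamma$ is an oval of $H_0$.} Follow its family of ovals inwards.
The family stays in $K$ by convexity, and it ends at a set $\Gamma'$ of one of
the two previous types. Take a compact segment of this family that contains
$\Gamma$ and reaches the values $|t|<\tau/2$ near $\Gamma'$.

For $H$ close to $H_0$ and for $t$ in a fixed thin complex neighborhood of the
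corresponding interval, these ovals continue to cycles of bounded length on the
complex curves $H=t$, close to the real plane. So $I$ is holomorphic and
bounded by $C$ in this neighborhood. Attach to the neighborhood the disc
$|t|<\tau$ if $\Gamma'$ is an extremum, and the sector (\ref{sector})
otherwise. We get a fixed connected Riemann surface on which $|I|\le C$, and
$|I|\ge e^{-CN}$ at some point of a fixed compact subset. By (a), $I$ has at
most $CN$ zeros on the ovals close to $\Gamma$.

This proves Lemma \ref{count} and completes the proof of Theorem \ref{main}.

\end{document}
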